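\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title{Glide-Symmetric Friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coxeter friezes, Y-friezes, Heronian friezes and spherical friezes obey different diamond rules but share the same glide symmetry. We classify the rules that produce this symmetry. Up to a M\"obius transformation, exactly two rational recurrences do so in all orders: Coxeter's rule and the Y-rule. Allowing auxiliary entries, such as signed areas, adds exactly two families: the spherical friezes, and a discrete series that begins with the Heronian friezes. In each order $n\ge12$, we also classify the analytic rules that may vary from diamond to diamond. They correspond to polygons in three-dimensional Lie algebras.
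\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Introduction}
A frieze of order $n$ is an array of numbers $x_{ij}$, for $2\le j-i\le n-2$, in which every \emph{diamond}
\[
\begin{matrix}&N&\\W&&E\\&S&\end{matrix}
\qquad=\qquad
\begin{matrix}&x_{i,j+1}&\\x_{ij}&&x_{i+1,j+1}\\&x_{i+1,j}&\end{matrix}
\]
obeys a local rule. Coxeter~\cite{Cox} studied the rule $WE=1+NS$, with the array bordered by two rows of $1$'s. He found that it forces the \emph{glide symmetry}
\begin{equation}\label{eq:glide}
x_{j,i+n}=x_{ij}.
\end{equation}
See \cite{CC,MG} for the theory that grew from this observation.

A few other rules are known to force~\eqref{eq:glide}. The Y-friezes of de Saint Germain~\cite{dSG} satisfy $WE=(1+N)(1+S)$ and are bordered by $0$'s. They are the $Y$-systems of type~$A$, whose solutions are cross-ratios~\cite{GT}. The Heronian friezes of Fomin and Setiabrata~\cite{FS} record the squared distances in a Euclidean polygon, and the spherical friezes of Waddle~\cite{Wad} do the same on a sphere. In these last two cases the rule becomes rational only after auxiliary entries, signed areas or volumes, are placed on the sides of the diamonds. Fomin and Setiabrata remark that their construction does not seem to fit any version of cluster algebras known to them.

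These examples raise two questions. Does every rule with glide symmetry come from a geometry? If so, what is the complete list? In this paper we answer both. We assume no geometric model, no cluster structure, and no bound on the degree of the rule.

\subsection*{Main results}
We begin with rules that need no auxiliary entries. The \emph{generic} frieze is obtained by placing indeterminates along a path across the strip and propagating to the right.

\begin{theorem}[cf.\ Section~\ref{sec:class}]\label{thm:two}
Let $R\in\C(W,N,S)$ and $\varepsilon\in\C$ be such that $R(W,N,S)$, $R(W,N,\varepsilon)$ and $R(W,\varepsilon,S)$ are defined and depend on~$W$. Suppose that for all large $n$, the generic frieze with rule $E=R(W,N,S)$ and border~$\varepsilon$ satisfies~\eqref{eq:glide}. Then, after one M\"obius transformation is applied to all entries, either
\[
WE=1+NS,\quad \varepsilon=1,\qquad\text{or}\qquad WE=(1+N)(1+S),\quad\varepsilon=0.
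\]
\end{theorem}

To include the friezes of distance geometry, we allow each side of a diamond to carry an auxiliary entry, tied to the entries at its two ends by an arbitrary polynomial equation. This equation takes the place of Heron's formula. We speak of a \emph{rational frieze rule} if propagation to the right and upwards is given by rational formulas that do not depend on the position or the order; see Definition~\ref{def:rule}.

\begin{theorem}[cf.\ Proposition~\ref{prop:exist} and Section~\ref{sec:class}]\label{thm:four}
Consider a rational frieze rule that has glide symmetry in all large orders. After a M\"obius transformation, the entries $x_{ij}$ of its generic friezes have one of the following forms.
\begin{itemize}
\item[(C)] $x_{ij}=\det(y_i,y_j)$, where $y_k\in\C^2$, $\det(y_k,y_{k+1})=1$ and $y_{k+n}=-y_k$.
\item[(Y)] $x_{ij}=\dfrac{(z_j-z_{i+1})(z_{j+1}-z_i)}{(z_{i+1}-z_i)(z_{j+1}-z_j)}$, where $z_k\in\mathbb{P}^1$ and $z_{k+n}=z_k$.
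\item[(S)] $x_{ij}$ is the squared distance between the vertices $y_i,y_j$ of an $n$-gon with unit sides on the complex sphere of a fixed curvature $K\notin\{0,4\}$.
\item[(M)] $x_{ij}=(u_j-u_i)^\alpha(v_j-v_i)^\beta$, where $\alpha,\beta$ are fixed coprime odd integers with $\alpha+\beta>0$, and the points $(u_k,v_k)\in\C^2$ form an $n$-gon on each side of which this monomial equals~$1$.
\end{itemize}
Conversely, each of these forms arises from such a rule.
\end{theorem}

\begin{remark}
Family (S) consists of the equilateral friezes of~\cite{Wad}, and it is the only continuous family. The case $\alpha=\beta=1$ of (M) gives the equilateral Heronian friezes in isotropic coordinates. The other friezes in (M) appear to be new. The underlying geometries are known; cf.\ the classification of two-dimensional geometries in~\cite{Mik}.
\end{remark}

Unequal side lengths lead to rules that change from diamond to diamond. Our next result allows each diamond to have its own analytic equation, and it assumes glide symmetry in a single order. It is local: it concerns the solutions near a given one, up to a change of variable in each entry (Definition~\ref{def:analytic}). Let $\Bbbk$ be $\R$ or $\C$.

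\begin{definition}\label{def:liepoly}
A \emph{Lie $n$-gon} is a three-dimensional Lie algebra $\g$ over $\Bbbk$ together with lines $\Bbbk\xi_k\subset\g$, for $k\in\Z/n\Z$, such that $\xi_i,\xi_{i+1},\xi_j$ is a basis whenever $j\notin\{i,i+1\}$.
\end{definition}

Let $G$ be a Lie group with Lie algebra $\g$, and let $H_k=\exp(\Bbbk\xi_k)$. Near the identity, the double cosets $H_igH_j$ are the level sets of a submersion $\Phi_{ij}\colon G\to\Bbbk$ with $\Phi_{ij}(1)=0$. We set
\begin{equation}\label{eq:chain}
x_{ij}=\Phi_{ij}(h_{i+1}\cdots h_{j-1}),\qquad\text{where } h_k\in H_k \text{ and } h_1h_2\cdots h_n=1.
\end{equation}

\begin{theorem}[cf.\ Section~\ref{sec:analytic}]\label{thm:analytic}
For $n\ge12$, formula~\eqref{eq:chain} gives a bijection between isomorphism classes of Lie $n$-gons and equivalence classes of glide-symmetric analytic rules of order~$n$.
\end{theorem}

A three-dimensional Lie algebra is either simple or solvable. The simple case gives spherical friezes, provided that the quadratic form may be indefinite and the vertices may be isotropic.

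\begin{corollary}\label{cor:spherical}
If $\g$ is simple, then after a change of variables $x_{ij}=\langle y_i,y_j\rangle$. Here $y_1,\dots,y_n$ move in a nondegenerate three-dimensional quadratic space, with all $\langle y_k,y_k\rangle$ and $\langle y_k,y_{k+1}\rangle$ held fixed. Each diamond satisfies the spherical Cayley--Menger equation: the Gram determinant of $y_i,y_{i+1},y_j,y_{j+1}$ vanishes.
\end{corollary}

Related classifications prescribe the shape of the recurrence. Galashin and Pylyavskyy~\cite{GP} classify the periodic $T$-systems of bipartite recurrent quivers. Adler, Bobenko and Suris~\cite{ABS} classify, under symmetry assumptions, the multi-affine equations that are consistent around a cube. The two rules of Theorem~\ref{thm:two} are also known as discrete Liouville equations; see~\cite{AS} for that subject.

Our proofs rest on one observation. By glide symmetry, each diamond can be computed from either of two complementary stretches of the first row. Concatenation of stretches therefore induces an associative operation on diamonds. Passing from such an operation to a group is a classical idea. We use Weil's theorem on birational group laws~\cite{Weil} and the normalization argument of Acz\'el, Belousov and Hossz\'u~\cite{ABH}. The same idea underlies Hrushovski's group configuration theorem \cite[Chapter~5]{Pil} and the work of Kashaev and Sergeev on the pentagon equation~\cite{KS}.

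\subsection*{Structure of the paper}
Section~\ref{sec:paths} sets up the combinatorics of the strip. Section~\ref{sec:rules} defines rational frieze rules and constructs the four families. Section~\ref{sec:group} obtains an algebraic group from glide symmetry, and Section~\ref{sec:class} uses it to prove Theorems~\ref{thm:two} and~\ref{thm:four}. Section~\ref{sec:analytic}, which depends only on Section~\ref{sec:paths}, treats analytic rules.

\section{Paths and triangles}\label{sec:paths}

\begin{definition}
The \emph{nodes} of order $n$ are the pairs $(i,j)\in\Z^2$ with $2\le j-i\le n-2$. The node $(i,j)$ lies in \emph{row} $j-i-1$, counted from the bottom, at horizontal position $i+j$. \emph{Edges} run from left to right, joining $(i,j)$ to $(i,j+1)$ and to $(i+1,j)$. The \emph{diamond at} $(i,j)$ is the one with $W$ at $(i,j)$. It lacks $S$ if $W$ is in the bottom row, and it lacks $N$ if $W$ is in the top row. Otherwise it is \emph{full}. The \emph{glide reflection} is $\gamma(i,j)=(j,i+n)$.
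\end{definition}

The map $\gamma$ preserves the direction of edges. It sends diamonds to diamonds, exchanging $N$ and $S$. We write $a_k$ for the data at the bottom node $(k-1,k+1)$ and call it the $k$th \emph{letter}.

\begin{definition}
A \emph{traversing path} consists of one node in each row, with consecutive nodes joined by edges. An \emph{ascent} to a node is a path of the same kind that runs from the bottom row to that node. A \emph{flip} replaces the left side $S,W,N$ of a diamond in a path by its right side $S,E,N$. The \emph{triangle} with apex $(i,j)$ is the union of all ascents to $(i,j)$. Its base carries the letters $a_{i+1},\dots,a_{j-1}$.
\end{definition}

A traversing path can be carried by flips to any path lying weakly to its right: flip a leftmost node among those that have not yet arrived. Likewise, any two ascents to a node are connected by flips and inverse flips inside its triangle.

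Let $\sigma$ be a segment of a traversing path $\pi$. Denote by $\pi^-$ the part of $\pi$ from the bottom row to the upper end of $\sigma$, and by $\pi^+$ the part from the lower end of $\sigma$ to the top row. Thus $\pi^-\cap\pi^+=\sigma$, and both $\pi^-$ and $\gamma(\pi^+)$ are ascents.

\begin{example}\label{ex:cut}
Let $\sigma$ be the left side of the full diamond at $(i,j)$. Then $\pi^-$ is an ascent to $(i,j+1)$ and $\gamma(\pi^+)$ is an ascent to $(j,i+n+1)$. The two triangles have bases
\[
(a_{i+1},\dots,a_j)\qquad\text{and}\qquad(a_{j+1},\dots,a_{i+n}).
\]
Their top diamonds are the given diamond and its image under $\gamma$. Every splitting of $n$ consecutive letters into two words of length at least $3$ arises in this way.
\end{example}

\section{Rational frieze rules}\label{sec:rules}

Fix complex polynomials $f(x,x',p)$ and $f_0(x,q)$, of positive degree in $p$ and $q$ respectively. We consider arrays with three kinds of entries:
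\begin{itemize}
\item an entry $x$ at each node;
\item an entry $p$ on each edge, with $f(x,x',p)=0$, where $x$ and $x'$ are the entries at its left and right ends;
\item an extra entry $q$ at each node of the bottom and top rows, with $f_0(x,q)=0$.
\end{itemize}
For a traversing path $\pi$, treat its $n-3$ node entries as indeterminates. Let $\F(\pi)$ be the algebra obtained from their field of rational functions by adjoining the entries $p$ and $q$ along $\pi$, subject to these equations.

\begin{definition}\label{def:rule}
A \emph{rational frieze rule} consists of $f$, $f_0$ and rational formulas
\[
(W,N,S,p_{WN},p_{WS})\mapsto(E,p_{NE},p_{SE}),\qquad
(W,N,p_{WN},q_W)\mapsto(E,p_{NE},q_E)
\]
for full and bottom diamonds, together with analogous formulas for top diamonds. We require the following for all large~$n$.
\begin{itemize}
\item[(R1)] Each $\F(\pi)$ is a field. That is, the generic initial data form an irreducible variety.
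\item[(R2)] For each flip $\pi\to\pi'$, the formulas define a homomorphism $\F(\pi')\to\F(\pi)$. That is, they send generic initial data to generic initial data.
\item[(R3)] The entries $N,p_{WN},p_{NE}$ are rational functions of $W,S,E,p_{WS},p_{SE}$ in a full diamond, and of $W,E,q_W,q_E$ in a bottom diamond.
\end{itemize}
By (R1) and (R2), propagation to the right of $\pi$ produces a \emph{generic frieze} with entries in $\F(\pi)$. The rule is \emph{glide symmetric} if, for all large $n$, all entries of this frieze are invariant under $\gamma$. The frieze is then periodic, and we extend it to the whole strip.
\end{definition}

The choice $f=p$, $f_0=q$ gives rules without auxiliary entries.

\begin{proposition}\label{prop:exist}
Each of the forms \textup{(C), (Y), (S), (M)} arises from a glide-symmetric rational frieze rule.
\end{proposition}

\begin{proof}
Cases (C) and (Y) are the two rules of Theorem~\ref{thm:two}; see \cite{Cox,dSG,GT}.

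In case (S), let $G=SO_3(\C)$ act on the sphere $Y$. In case (M), let $G=\C^2\rtimes\C^*$ act on $Y=\C^2$ by translations and the maps $(u,v)\mapsto(\tau^\beta u,\tau^{-\alpha}v)$. In both cases the measurement $\Phi(y,y')$ is symmetric. Moreover, $G$ acts simply transitively on the pairs with $\Phi=c$, both for generic $c$ and for $c=1$.

Attach the $G$-orbit of $(y_i;y_j,y_{j+1})$ to the edge from $(i,j)$ to $(i,j+1)$, and the orbit of $(y_j;y_i,y_{i+1})$ to the edge from $(i,j)$ to $(i+1,j)$. Attach the orbit of $(y_{k-1},y_k,y_{k+1})$ to the node $(k-1,k+1)$ and to its image under~$\gamma$. Orbits of the first kind form a copy of $Y$, and those of the second kind form an irreducible curve.

Generically, the adjacent node entries determine these orbits up to finitely many choices. For (S), this is the spherical Heron formula of~\cite{Wad}. For (M), take the side from $(0,0)$ to $(1,1)$. Along a generic level curve of $u^\alpha v^\beta$, the measurement from $(1,1)$ is
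\begin{equation}\label{eq:level}
(c\tau^\beta-1)^\alpha(\tau^{-\alpha}-1)^\beta,
\end{equation}
which is not constant in $\tau$. The measurement across two consecutive sides is $(1+\tau^\beta)^\alpha(1+\tau^{-\alpha})^\beta$, which is not constant either.

Choose primitive elements $p$ and $q$ for the two resulting finite extensions. By simple transitivity, two triples can be glued uniquely along a generic diagonal or along a side, and the gluing is rational. So the orbit of $(y_i,y_{i+1},y_j,y_{j+1})$ is birationally equivalent to the data on the left, right or lower half of the diamond. This gives (R2), (R3) and glide symmetry. It also shows that all the algebras $\F(\pi)$ of a given order are isomorphic.

It remains to check (R1). In case (S), the Heron formula lets us take
\[
p^2=-1-x^2-x'^2+2x+2x'+(2-K)xx',\qquad q^2=x(4-K-x).
\]
Since $K\ne4$, the first radicand is irreducible and the second is squarefree. The radicands along a path are pairwise coprime, so they are independent modulo squares.

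In case (M), use the path $(0,2),\dots,(0,n-2)$, and let $\Gamma=\{u^\alpha v^\beta=1\}$. The data on this path consist of side vectors $e_1,\dots,e_{n-2}\in\Gamma$, up to the action of $\C^*$, and a point of the curve $f_0=0$ over $\Phi(0,\sum e_k)$. The generic level curves of $\Phi(0,\cdot)$ are irreducible. It therefore suffices to show that the sum map $\Gamma^{n-2}\to\C^2$ has irreducible generic fibers.

Split the vectors into two groups of at least two. As $\Gamma$ is not a line, each partial sum is dominant. It factors birationally as a map with irreducible generic fibers followed by a finite branched cover $\varphi_r$ of $\C^2$, for $r=1,2$. For generic $z$, the covers $\varphi_1$ and $z-\varphi_2$ have no common branch curve. A common subcover of their Galois closures is thus unramified, by purity of the branch locus, and hence trivial. So their fiber product is irreducible, as required.
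\end{proof}

\section{From glide symmetry to an algebraic group}\label{sec:group}

Fix a glide-symmetric rational frieze rule. With the notation of Section~\ref{sec:paths}, let $\F(\sigma)$, $\F(\pi^-)$ and $\F(\pi^+)$ be the fields generated by the entries on these paths. Of the two entries $q$, we count the bottom one only in $\F(\pi^-)$ and the top one only in $\F(\pi^+)$. Similarly, triangles and ascents never include an entry $q$ of the top row.

\begin{lemma}\label{lem:fields}
The following hold, even without \textup{(R3)}.
\begin{enumerate}
\item The entries of a triangle are rational functions of the entries on any ascent to its apex. The formulas depend only on the shape of the ascent.
\item The fields $\F(\pi^-)$ and $\F(\pi^+)$ are linearly disjoint over $\F(\sigma)$.
\item The fields generated by the edges $WN$ and $WS$, ends included, are algebraically closed in the field of the full diamond. They intersect in $\C(W)$.
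\end{enumerate}
\end{lemma}

\begin{proof}
A flip replaces $\F(\pi)$ by a subfield. Its index is the degree of the field of the left side of the diamond over the field of the right side. Further flips lead to a translate of $\pi$ by a multiple of $(n,n)$, which carries the same entries as $\pi$. So every flip has index $1$ and is given by invertible rational formulas. This proves~(1).

Statement (2) holds because $\F(\pi)$ is by definition a localization of $\F(\pi^-)\otimes_{\F(\sigma)}\F(\pi^+)$.

The two edge fields in (3) are isomorphic extensions of $\C(W)$, and their tensor product is a domain by (R1). Hence $\C(W)$ is algebraically closed in each of them, so they are regular extensions. Regularity is preserved by base change, and (3) follows.
\end{proof}

Let $A$ be the irreducible curve on which the letters lie. Let $D$ be a variety whose function field is the field of a full diamond, without any entry~$q$. Then $\dim D=3$. Let $\iota$ be the involution of $D$ that exchanges the edges $WN$ and $WS$.

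By (R3), the field of a triangle is generated by its base $\ba$. Counting transcendence degrees shows that any $m\le n-3$ consecutive letters form a generic point of $A^m$. For $m\ge3$, the top diamond of the triangle defines a dominant rational map
\[
A^m\dashrightarrow D,\qquad \ba\mapsto\delta(\ba),
\]
which does not depend on $n$. Suppose that $\ba\bc$ is a period of the first row, with $|\ba|,|\bc|\ge3$. Example~\ref{ex:cut} and Lemma~\ref{lem:fields} give
\begin{equation}\label{eq:cut}
\delta(\bc)=\iota\delta(\ba),\qquad
\C(\ba)\text{ and }\C(\bc)\text{ are linearly disjoint over }\C(\delta(\ba)).
\end{equation}

We will use the following classical result.

\begin{theorem}[Weil \cite{Weil}]\label{thm:weil}
Let $D$ be an irreducible complex variety and let $\mu\colon D\times D\dashrightarrow D$ be an associative rational map. Suppose that $(g,g')\mapsto(g,\mu(g,g'))$ and $(g,g')\mapsto(\mu(g,g'),g')$ are birational. Then $D$ is birational to a connected algebraic group in such a way that $\mu$ becomes multiplication.
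\end{theorem}

\begin{proposition}\label{prop:group}
The variety $D$ is birational to a connected algebraic group~$G$, and there is a rational map $M\colon A\dashrightarrow G$ such that
\[
\delta(a_1,\dots,a_m)=M(a_1)\cdots M(a_m)\qquad(m\ge3).
\]
In the generic frieze of order $n$, the product $\zeta=M(a_1)\cdots M(a_n)$ is a constant central element.
\end{proposition}

\begin{proof}
Split a period into three words $\ba\bb\bc$ with $|\ba|,|\bc|\ge3$. Since $n$ can be any large number, the lengths of $\ba$ and $\bb$ are not restricted further. By~\eqref{eq:cut}, the fields $\C(\ba,\bb)$ and $\C(\bb,\bc)$ are linearly disjoint over $\C(\delta(\ba),\bb)$. The point $\delta(\ba\bb)=\iota\delta(\bc)$ is defined over both. Therefore
\begin{equation}\label{eq:append}
\delta(\ba\bb)\text{ is a rational function of }\delta(\ba)\text{ and }\bb.
\end{equation}
If $|\bb|\ge3$, it is likewise a function of $\ba$ and $\delta(\bb)$. As $\ba$ and $\bb$ are independent, we get $\delta(\ba\bb)=\mu(\delta(\ba),\delta(\bb))$ for a rational map $\mu$.

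This map is determined by the identity
\[
\mu(\iota\delta(\bb\bc),\delta(\bb))=\iota\delta(\bc)
\]
for any one sufficiently long $\bc$. The identity does not involve $\ba$, so $\mu$ does not depend on $|\ba|$. By symmetry it does not depend on $|\bb|$. Since concatenation is associative, so is $\mu$. Moreover,
\[
\delta(\bc)=\iota\delta(\ba\bb),\qquad
\delta(\bb)=\iota\mu(\delta(\bc),\delta(\ba)),\qquad
\delta(\ba)=\iota\mu(\delta(\bb),\delta(\bc)).
\]
So either factor is a rational function of the product and the other factor. Theorem~\ref{thm:weil} now provides $G$.

For a letter $a$, consider $\delta(\ba)^{-1}\delta(\ba a)$. Adding or removing a prefix of length at least $3$ does not change this element. So it depends only on $a$ and the last three letters of $\ba$. By~\eqref{eq:append} it is also a function of $a$ and $\delta(\ba)$. For $|\ba|\ge6$, the point $\delta(\ba)$ is independent of those four letters. Hence the element is a function $M(a)$ of $a$ alone. Appending the letters of $\bb$ one at a time gives $\delta(\ba)\delta(\bb)=\delta(\ba)M(b_1)\cdots M(b_m)$, which is the product formula.

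Finally, $\zeta=\delta(\ba)\delta(\bb)\delta(\bc)$ equals both $\delta(\ba)\cdot\iota\delta(\ba)$ and $\iota\delta(\bc)\cdot\delta(\bc)$. These expressions depend on independent variables, so $\zeta$ is constant. Thus $g\cdot\iota g=\iota g\cdot g=\zeta$ for generic $g$, and $\zeta$ is central.
\end{proof}

From now on we regard $W,N,S$ as rational functions on $G$. Choose a value $s$ of $M$. Let $H$ be the closed subgroup generated by the elements $s^{-1}M(a)$. It is connected and nontrivial. Put $Y=G/H$, with base point $o$.

\begin{proposition}\label{prop:geometry}
\leavevmode
\begin{enumerate}
\item The group $H$ has dimension $1$, and $G$ acts faithfully on $Y$.
\item The function $\Phi(go,g'o)=W(g^{-1}g')$ is well defined and generates the field $\C(Y\times Y)^G$.
\item The field of the edge $WS$ is $\C(Y)$, with $W=\Phi(o,\cdot)$ and $S=\Phi(so,\cdot)$.
\item No proper closed normal subgroup contains $H$. No proper closed subgroup contains both $H$ and $s$.
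\item The generic frieze has the form $x_{ij}=\Phi(y_i,y_j)$, where $y_{k+n}=\zeta y_k$ and each pair $(y_k,y_{k+1})$ lies in the $G$-orbit of $(o,so)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The diamond at $(i,j)$ is $M(a_{i+1})\cdots M(a_j)$. Its edge $WS$ lies in the triangle with apex $(i,j)$, so it does not depend on $a_j$. Thus, for $\varphi$ in the field of this edge, $\varphi(gM(a))$ is independent of $a$. Equivalently, $\varphi$ is invariant under right multiplication by $H$.

The edge $WN$ is also the edge $SE$ of the diamond at $(i-1,j)$. So each $\varphi$ in its field satisfies $\varphi(g)=\psi(M(a)g)$ for some $\psi$ and all $a$. Then $\varphi(s^{-1}M(a)g)=\psi(M(a)g)=\varphi(g)$, and $\varphi$ is invariant under left multiplication by $H$. The same comparison of adjacent diamonds gives
\begin{equation}\label{eq:shift}
N(g)=W(gs),\qquad S(g)=W(s^{-1}g).
\end{equation}

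Edge fields have transcendence degree $2$, so $\dim H=1$. By Lemma~\ref{lem:fields}(3), the two edge fields equal $\C(G/H)$ and $\C(H\backslash G)$, and the bi-invariant functions form $\C(W)$. The kernel of the action on $Y$ is a normal subgroup contained in $H$. Translation by it fixes both edge fields, and these generate $\C(G)$. So the kernel is trivial. This proves (1)--(3).

If a proper closed normal subgroup $L$ contained $H$, we would have $\C\subsetneq\C(G/L)\subset\C(W)$. Then $W$ and its translate $S$ would both be algebraic over $\C(G/L)$, although they are independent. The second claim in (4) holds because products of elements $M(a)\in sH$ are dense in $G$.

For (5), put $g_0=1$, $g_k=g_{k-1}M(a_k)$ and $y_k=g_ko$. Then $(y_k,y_{k+1})=g_k(o,so)$ and $y_{k+n}=\zeta y_k$. The full diamond at $(i,j)$ is the generic element $g_i^{-1}g_j$. By~\eqref{eq:shift}, its entries $W,N,S$ are $\Phi(y_i,y_j)$, $\Phi(y_i,y_{j+1})$ and $\Phi(y_{i+1},y_j)$. Every node occurs in one of these positions.
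\end{proof}

\section{Classification of rational rules}\label{sec:class}

We use the structure theory of algebraic groups as presented in~\cite{Mil}. Any two generators of $\C(Y\times Y)^G$ differ by a M\"obius transformation, so we may replace $\Phi$ by any convenient generator.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The converse is Proposition~\ref{prop:exist}. For the classification, we apply Proposition~\ref{prop:geometry}, referring to its parts by number.

A complete connected subgroup of $G$ is central. So by (4), $H$ is not an elliptic curve. It is therefore affine, and it lies in the largest connected affine subgroup of $G$. That subgroup is normal, so $G$ is affine. As $\dim G=3$, the group $G$ is solvable, $SL_2$, or $PGL_2$.

\emph{Case 1: $G$ is solvable.} By (4), $G=H\,[G,G]$, so the unipotent group $[G,G]$ has dimension $2$. If $H$ were unipotent, then $G$ would be unipotent. This is impossible, since a three-dimensional unipotent group has a commutator subgroup of dimension at most $1$. So $H=\C^*$, $G=\C^2\rtimes H$ and $Y=\C^2$.

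Write the action of $H$ as $(u,v)\mapsto(\tau^\beta u,\tau^{-\alpha}v)$. The weights are nonzero because $[G,G]=\C^2$, and coprime because the action is faithful. The invariants of a pair of points are generated by the monomial in (M).

If $so$ lay on an $H$-stable line through $o$, the stabilizer of that line would contain $H$ and $s$, contrary to (4). Hence $\alpha+\beta\neq0$ and both coordinates of $so$ are nonzero. We may assume that $so=(1,1)$ and $\alpha+\beta>0$. The center of $G$ is trivial, so $y_{k+n}=y_k$. Glide symmetry now says that $\Phi$ is symmetric. Thus $\alpha+\beta$ is even, and both exponents are odd. This is (M).

\emph{Case 2: $G$ is not solvable and $H$ is unipotent.} Suppose that $G=PGL_2$. Then $\zeta=1$, and the map $M\colon A\dashrightarrow sH$ lifts to $SL_2$. For a period $\ba\bc$, the lifted products over $\ba$ and $\bc$ are inverse to each other up to sign. So the first of them is defined over $\C(\ba)\cap\C(\bc)=\C(\delta(\ba))$. This gives a rational section of $SL_2\to PGL_2$, which does not exist.

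Hence $G=SL_2$, $Y=\C^2\setminus\{0\}$ and $\Phi=\det$. The functions $W$ and $S$ in (3) are independent, so $\det(o,so)\ne0$. We scale this value to $1$. Glide symmetry forces $\zeta=-1$. This is (C).

\emph{Case 3: $G$ is not solvable and $H$ is a torus.} By faithfulness, $G=PGL_2\cong SO_3(\C)$. So $Y$ is the quadric $\langle y,y\rangle=1$, and the scalar product generates the invariants of a pair. Again $\zeta=1$. If $\langle o,so\rangle\ne\pm1$, rescaling the sphere gives (S) with $K=2-2\langle o,so\rangle$.

Otherwise, identify $Y$ with the set of ordered pairs of distinct points of $\mathbb{P}^1$. The condition $\langle o,so\rangle=\pm1$ says that the pairs $o$ and $so$ share a point. It cannot occupy the same position in both, since it would then be fixed by $H$ and by $s$. After reversing all pairs if necessary, we get $y_k=(z_k,z_{k+1})$. Taking the cross-ratio as the generator gives (Y).
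\end{proof}

To deduce Theorem~\ref{thm:two}, we show that (R3) is automatic in its setting.

\begin{lemma}\label{lem:vertical}
Under the hypotheses of Theorem~\ref{thm:two}, both $R(W,N,S)$ and $R(W,N,\varepsilon)$ have degree $1$ in $N$.
\end{lemma}

\begin{proof}
Conditions (R1) and (R2) hold, so Lemma~\ref{lem:fields} applies. Call the two degrees $d$ and $d_0$, so that $d_0\le d$. If $d_0=0$, the whole bottom row is a function of one entry. By glide symmetry, so is the top row. This contradicts the independence of the entries on a traversing path. It remains to show that $d=1$.

Let $4\le j-i\le n-3$, and let $\sigma$ be the segment
\[
(i+1,j-1),\quad(i,j-1),\quad(i,j),\quad(i,j+1).
\]
The letter $a_j$ lies in the triangle with apex $(i,j+1)$ and in the triangle with apex $\gamma(i+1,j-1)=(j-1,i+n+1)$. By Lemma~\ref{lem:fields}, it lies in $\F(\pi^-)\cap\F(\pi^+)=\F(\sigma)$. So $a_j$ is a rational function $\rho$ of the four entries on $\sigma$. This function can be computed inside the second triangle, so it depends only on $n-(j-i)$.

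Now compute inside the first triangle, over the field of the smaller triangle with apex $(i,j)$. We pass from $x_{i,j+1}$ to $x_{i+1,j+1},\dots,x_{j-1,j+1}=a_j$ through $j-i-2$ full diamonds and one bottom diamond. Degrees multiply under composition, so $\rho$ has degree $d^{\,j-i-2}d_0$ in $x_{i,j+1}$. Increasing both $n$ and $j$ by $1$ leaves $\rho$ unchanged. Hence $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:vertical}, we have a rational frieze rule without auxiliary entries. By Proposition~\ref{prop:geometry}(3), the functions $\Phi(o,\cdot)$ and $\Phi(so,\cdot)$ generate $\C(Y)$. This fails in case (S), where the reflection in the plane of $o$ and $so$ preserves both functions. It fails in case (M), because~\eqref{eq:level} has degree at least $2$ when $\alpha+\beta\ne0$.

So we are in case (C) or (Y), and $R$ becomes $(1+NS)/W$ or $(1+N)(1+S)/W$. In both cases the bottom diamonds satisfy $WE=1+N$. This forces $\varepsilon=1$ and $\varepsilon=0$, respectively.
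\end{proof}

\section{Rules that vary from diamond to diamond}\label{sec:analytic}

In this section all functions are analytic germs over $\Bbbk$. We measure the entries from a reference solution, which thus becomes the zero array.

\begin{definition}\label{def:analytic}
An \emph{analytic rule} of order $n$ assigns to each diamond an equation $F_{ij}=0$ in its three or four entries. We require that $F_{ij}(0)=0$ and that all first partial derivatives of $F_{ij}$ be nonzero at $0$.

By the implicit function theorem, the solutions form a germ $Z$ of dimension $n-3$, and the entries on any traversing path are coordinates on $Z$. The rule is \emph{glide symmetric} if each $x_{j,i+n}$ is a function of $x_{ij}$ on $Z$. Two rules are \emph{equivalent} if their solutions correspond under an invertible change of variable at each node.
\end{definition}

\begin{example}
Fix a spherical polygon with no three vertices on a great circle, and keep its side lengths constant. The spherical Cayley--Menger equations then form a glide-symmetric analytic rule. Indeed, their partial derivatives are products of signed volumes, up to nonzero constants \cite[Section~6]{Wad}.
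\end{example}

\begin{lemma}\label{lem:chain}
For every Lie $n$-gon, the arrays~\eqref{eq:chain} are the solutions of a glide-symmetric analytic rule.
\end{lemma}

\begin{proof}
Write $h_k=\exp(\theta_k\xi_k)$. Any three consecutive $\xi_k$ form a basis. So any $n-3$ consecutive $\theta_k$ are coordinates on $\{h_1\cdots h_n=1\}$. The kernel of $d\Phi_{ij}$ at the identity is spanned by $\xi_i$ and $\xi_j$. Hence $x_{ij}$ has nonzero derivatives in $\theta_{i+1}$ and $\theta_{j-1}$. It follows that $x_{02},\dots,x_{0,n-2}$ are coordinates, and that each bottom diamond satisfies an equation of the required kind. The identity
\begin{equation}\label{eq:both}
\Phi_{ij}(h_{i+1}\cdots h_{j-1})=\Phi_{ij}\bigl((h_{j+1}\cdots h_{i+n-1})^{-1}\bigr)
\end{equation}
gives glide symmetry, and with it the equations for the top diamonds.

The four entries of a full diamond are functions of the single element $h_{i+1}\cdots h_j$ of the three-dimensional group $G$. Their differentials correspond to the four sides of the quadrilateral $\xi_i,\xi_j,\xi_{i+1},\xi_{j+1}$ in $\mathbb{P}(\g)$. No three of its vertices are collinear, so any three of the differentials are independent. This gives one equation with four nonzero partial derivatives.
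\end{proof}

Now fix a glide-symmetric analytic rule of order $n\ge12$. After changing variables we may assume~\eqref{eq:glide}, so that the letters are indexed by $\Z/n\Z$.

The entries of a triangle are functions of any ascent to its apex. Solving for $N$ shows that they are also functions of its base. In particular, any $n-3$ consecutive letters are coordinates on $Z$. Induction on the row shows that $x_{ij}$, as a function of $a_{i+1},\dots,a_{j-1}$, has nonzero derivative in $a_{i+1}$.

Embed $Z$ in $\Bbbk^n$ by the letters. Put $V=\Bbbk^n/T_0Z$, and let $\xi_k\in V$ be the image of the $k$th basis vector. Any three consecutive $\xi_k$ form a basis of $V$.

An \emph{arc} is a cyclic interval $I$ with $3\le|I|\le n-3$. Let $a_I$ be its tuple of letters, and let $\delta_I=(W,N,S)$ come from the top diamond of the triangle with base $a_I$.

\begin{lemma}\label{lem:arcs}
\leavevmode
\begin{enumerate}
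\item A function of $a_I$ that is also a function of $a_{I^c}$ is a function of $\delta_I$.
\item If $I\subset J$ are arcs, then $\delta_J$ is a function of $\delta_I$ and $a_{J\setminus I}$. If $J\setminus I$ is also an arc, then $\delta_J$ is a function of $\delta_I$ and $\delta_{J\setminus I}$.
\item After a linear change, $\delta_I$ takes values in $V$ and has differential $\sum_{k\in I}\xi_k\,da_k$ at~$0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Example~\ref{ex:cut}, there are coordinates $(\delta_I,u,v)$ on $Z$ such that $(\delta_I,u)$ is equivalent to $a_I$ and $(\delta_I,v)$ is equivalent to $a_{I^c}$. This gives (1).

Write $\delta_J$ as a function of the independent variables $\delta_I,u,a_{J\setminus I}$. Both $\delta_J$ and $a_{J\setminus I}$ are functions of $a_{I^c}$. So they stay constant when $u$ varies with $\delta_I$ and $v$ fixed. Hence $u$ does not occur, which is the first claim in (2). The second follows by applying the first to both parts of~$J$.

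On $T_0Z$, the surjective map $\sum_{k\in I}\xi_k\,da_k=-\sum_{k\notin I}\xi_k\,da_k$ involves neither $du$ nor $dv$. This gives (3).
\end{proof}

\begin{proposition}\label{prop:liegroup}
There are a Lie group $G$ with tangent space $V$ and curves $M_k$ in $G$, with $M_k(0)=1$ and $M_k'(0)=\xi_k$, such that $Z$ is defined by
\[
M_1(a_1)\cdots M_n(a_n)=1.
\]
For each arc $I$, the ordered product $M_I$ over $I$ is an invertible function of~$\delta_I$.
\end{proposition}

\begin{proof}
As $n\ge12$, we can divide $\Z/n\Z$ into four consecutive arcs $I_1,\dots,I_4$. Put $g_r=\delta_{I_r}$ for $r\le3$, and $T=\delta_{I_1\cup I_2\cup I_3}$. The variables $g_1,g_2,g_3$ are independent, and Lemma~\ref{lem:arcs} gives
\[
T(g_1,g_2,g_3)=\mu_1(\mu_2(g_1,g_2),g_3)=\mu_3(g_1,\mu_4(g_2,g_3)).
\]
The linear part of each of these maps is the sum of its arguments.

Reparametrize the $g_r$ so that $T(g,0,0)=T(0,g,0)=T(0,0,g)=g$. Then reparametrize the values of $\mu_2$ and $\mu_4$ so that $\mu_1(g,0)=\mu_3(0,g)=g$. Setting one argument of $T$ to zero yields
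\begin{align*}
T(g,g',0)&=\mu_2(g,g')=\mu_3(g,g'),\\
T(g,0,g')&=\mu_1(g,g')=\mu_3(g,g'),\\
T(0,g,g')&=\mu_1(g,g')=\mu_4(g,g').
\end{align*}
So the four maps coincide and define an associative analytic operation with unit~$0$. By Lie's third theorem, it is the multiplication of a Lie group $G$ near the identity. Put $g_4=T^{-1}$, the inverse in $G$. This is a function of $a_{I_4}$, and $g_1g_2g_3g_4=1$.

We next factor each $g_r$, reading $r$ modulo $4$. Split $I_r$ into an initial part $P$ and a final part $Q$. By Lemma~\ref{lem:arcs}(1), the product $g_{r-1}g_r=(g_{r+1}g_{r+2})^{-1}$ is a function of $\delta_{I_{r-1}\cup I_r}$. It is therefore a function of $\delta_{I_{r-1}\cup P}$ and $a_Q$. At $a_Q=0$ this function is invertible, by its linear part. Hence
\[
g_{r-1}\,g_r(a_P,a_Q)=\Psi\bigl(g_{r-1}\,g_r(a_P,0),\,a_Q\bigr)
\]
for some $\Psi$. Setting $a_P=0$ gives $\Psi(g,a_Q)=g\,g_r(0,a_Q)$. Thus
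\[
g_r(a_P,a_Q)=g_r(a_P,0)\,g_r(0,a_Q).
\]
By induction, $g_r$ is an ordered product of one-variable factors $M_k(a_k)$.

The equation $M_1\cdots M_n=1$ defines a smooth germ of dimension $n-3$ containing $Z$, so it defines $Z$. Finally, $M_I=M_{I^c}^{-1}$ is a function of $\delta_I$ by Lemma~\ref{lem:arcs}(1), and the two have the same differential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
By Lemma~\ref{lem:chain}, the map in the theorem is defined. To prove that it is surjective, we apply Proposition~\ref{prop:liegroup} and check three things.

\emph{Each $M_k$ parametrizes a subgroup.} Let $g=M_{[k+1,k+3]}$. The entries $x_{k,k+3}$ and $x_{k,k+4}$ belong to the top diamond over $[k,k+3]$, and they lie on a traversing path. So they are the components of $\Theta(M_k(a_k)g)$ for a submersion $\Theta\colon G\to\Bbbk^2$. They do not depend on $a_k$, so $\Theta(M_k(a)g)=\Theta(g)$ identically. Differentiating in $a$ shows that the right-invariant vector field with value $M_k'(a)M_k(a)^{-1}$ at the identity annihilates $\Theta$. Such fields form a space of dimension at most $1$, which must be $\Bbbk\xi_k$. Hence $M_k(a)=\exp(\theta_k(a)\xi_k)$ with $\theta_k'(0)=1$. Put $h_k=M_k(a_k)$.

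\emph{The $\xi_k$ form a Lie $n$-gon.} Express $x_{ij}$ once through $a_{i+1},\dots,a_{j-1}$ and once through $a_{j+1},\dots,a_{i+n-1}$. The difference of the two differentials vanishes on $T_0Z$. It defines $\lambda_{ij}\in V^*$ with
\[
\lambda_{ij}(\xi_i)=\lambda_{ij}(\xi_j)=0,\qquad\lambda_{ij}(\xi_{i+1})\ne0.
\]
For $1\le j-i\le n/2$, the form $\lambda_{i-1,j}$ shows that $\xi_i$ and $\xi_j$ are independent. This covers all pairs. Then $\lambda_{ij}$ shows that $\xi_i,\xi_{i+1},\xi_j$ is a basis for $2\le j-i\le n-2$. In the remaining case $j=i+n-1$, the three indices are consecutive.

\emph{The entries are given by~\eqref{eq:chain}.} Use as coordinates the entries on a traversing path $\pi$ through $(i,j)$, and let $\sigma$ be that single node. The left side of~\eqref{eq:both} is a function of the entries on $\pi^-$. The right side is a function of the entries on $\pi^+$. So it is a function of $x_{ij}$ alone, and it has nonzero differential.

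For injectivity, suppose that two Lie $n$-gons give equivalent rules. The equivalence identifies the two solution germs and makes each $h_k'$ a function of $h_k$. Divide $\Z/n\Z$ into three arcs, and let $g_r\in G$ and $g_r'\in G'$ be the products over them. Both are invertible functions of the same top diamond, so $g_r'=\varphi_r(g_r)$ with $\varphi_r$ invertible. The two closing conditions give
\[
\varphi_1(g_1)\varphi_2(g_2)=\psi(g_1g_2),\qquad\text{where }\psi(g)=\varphi_3(g^{-1})^{-1}.
\]
Setting $g_1=1$ or $g_2=1$ shows that $\varphi_1=\varphi_2=\psi$. So $\psi$ is a local isomorphism of groups, and $\varphi_3=\psi$ as well. Varying one letter of an arc shows that $\psi$ maps $H_k$ to $H_k'$. Its differential is an isomorphism of Lie $n$-gons.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spherical}]
Equip $\g$ with its Killing form, and put $y_k=\Ad(h_1\cdots h_k)\xi_k$. Then
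\[
\langle y_i,y_j\rangle=\langle\xi_i,\Ad(h_{i+1}\cdots h_{j-1})\xi_j\rangle.
\]
This is constant for $j=i$ and $j=i+1$. The function $g\mapsto\langle\xi_i,\Ad(g)\xi_j\rangle$ is constant on double cosets. Its differential $\eta\mapsto\langle\xi_i,[\eta,\xi_j]\rangle$ is a nonzero multiple of $\det(\xi_i,\eta,\xi_j)$. So, up to an additive constant, it can serve as $\Phi_{ij}$. Any four vectors in $\g$ are dependent, so their Gram determinant vanishes.
\end{proof}

\begin{remark}
For simple $\g$, the Killing form defines a conic in $\mathbb{P}(\g)$. Polygons inscribed in it give Coxeter friezes with coefficients, and polygons circumscribed about it give Y-friezes. A solvable $\g$ has the form $\Bbbk^2\rtimes_B\Bbbk$ for a $2\times2$ matrix~$B$. If $B$ is invertible and no $\xi_k$ lies in $\Bbbk^2$, then each $H_k$ is the stabilizer of a point of the plane. In this case $x_{ij}=\varphi(y_j-y_i)$, where $\varphi$ is a local first integral of $\dot y=By$. Heronian friezes arise when $B$ generates rotations.
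\end{remark}

\begin{remark}
Theorem~\ref{thm:analytic} needs some lower bound on $n$. For $n=5$, any five functions on a surface with pairwise independent differentials can serve as the letters, so the rules depend on arbitrary functions. We do not know the smallest bound that suffices. Our results also leave open the classification of rules that are periodic without satisfying~\eqref{eq:glide}.
\end{remark}

\end{document}
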